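\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\bar}{\overline}

\title{The Hilbert property for Kummer varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

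\begin{document}
\maketitle

\begin{abstract}
Given an abelian variety $A$ over a number field, we study the Hilbert property for the Kummer variety $Y_A$, a desingularisation of $A/\pm1$. We reduce this property, up to isogeny, to the existence of enough quadratic twists of $A$ with Zariski dense rational points. As a result, for every $n\geq 2$, we prove it over $\Q$ for $100\%$ of products of $n$ elliptic curves, confirming a conjecture of Corvaja and Zannier for these varieties. We also obtain a result for simple abelian varieties under the parity conjecture.
\end{abstract}

\section{Introduction}

Once a variety $X$ over a number field $k$ is known to have many rational points, one may ask whether they all come from varieties lying above $X$. A subset of $X(k)$ is called \emph{thin} if, outside a proper closed subvariety, it is covered by the images of the $k$-points of finitely many covers of $X$ of degree at least $2$. We say that $X$ has the \emph{Hilbert property} over $k$ if $X(k)$ is not thin; see \cite[Ch.~3]{SerreTGT}. For projective space this is Hilbert's irreducibility theorem. For a non-zero abelian variety it fails, by the weak Mordell--Weil theorem.

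Corvaja and Zannier \cite{CZ} showed that a smooth projective variety with the Hilbert property is geometrically algebraically simply connected. They conjectured the converse: a smooth projective simply connected variety with Zariski dense rational points has the Hilbert property, possibly after a finite extension of $k$.

Kummer varieties are a basic test for this conjecture. For an abelian variety $A$ of dimension at least $2$, let $Y_A$ be the quotient by $\pm1$ of the blow-up of $A$ at $A[2]$. It is smooth, projective, simply connected \cite{Spanier} and of Kodaira dimension $0$, and its rational points become dense over a finite extension. Yet the points coming from $A$, or from finitely many quadratic twists of $A$, form a thin set by definition.

For K3 surfaces the main tool is a pair of elliptic fibrations. It was used for the Fermat quartic in \cite{CZ}, for product Kummer surfaces by Demeio \cite{Demeio}, and for further K3 surfaces by Gvirtz-Chen and Mezzedimi \cite{GM}. The closest work to ours is that of Gvirtz-Chen and Huang \cite{GH}, who treat Kummer varieties of Jacobians of genus $2$ curves and of odd degree hyperelliptic curves. There the hyperelliptic curve gives a rational curve on $Y_A$, which supplies points on infinitely many twists of $A$. No such curve is known when $A$ is a product of many unrelated elliptic curves.

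This paper proves the Hilbert property without using rational curves or elliptic fibrations. Call a point of an abelian variety \emph{non-degenerate} if it generates a Zariski dense subgroup, and put
\[ \D(A/k)=\{d\in k^\times/k^{\times2} : \text{the twist } A^d \text{ has a non-degenerate $k$-point}\}. \]
We say that $\D\subset k^\times/k^{\times 2}$ is \emph{large} if there is a finite set $\Sigma$ of primes of $k$ with the following property: for every finite set $V$ of primes disjoint from $\Sigma$, some $d\in\D$ has odd valuation at all $v\in V$. For abelian varieties $A_1,\dots,A_r$ over $k$ we will use the condition
\begin{itemize}
\item[(I)] for every prime $\ell$, the Galois modules $A_1[\ell],\dots,A_r[\ell]$ are absolutely irreducible and pairwise non-isomorphic.
\end{itemize}
Our first theorem is a general criterion. The Kummer variety $Y_T$ of a $2$-covering $T$ is recalled in Section 2.

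\begin{theorem}[Theorem \ref{criterion}, Corollary \ref{isolated}]\label{thmA}
Let $A/k$ be an abelian variety of dimension at least $2$ such that $\D(A/k)$ is large. Then there is a $2$-covering $T$ of an abelian variety $B$, isogenous to $A$ over $k$, such that $Y_T$ has the Hilbert property over $k$, and $Y_B$ has it over $k(B[2])$. If $A$ is a product of powers of elliptic curves satisfying \textup{(I)}, then $Y_A$ itself has the Hilbert property over $k$.
\end{theorem}

We check the hypothesis for products of elliptic curves over $\Q$ using two recent preprints: Smith's theorem on Selmer coranks of quadratic twists \cite{Smith} and OpenAI's converse to the Gross--Zagier--Kolyvagin theorem \cite{OpenAI}. Both are stated in Theorem \ref{inputs}, and the next two results depend on them.

\begin{theorem}[Theorem \ref{overQ}, Corollaries \ref{semistable} and \ref{hundred}]\label{thmB}
Let $n\geq2$. The Kummer variety of $E_1\times\dots\times E_n$ has the Hilbert property over $\Q$
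\begin{enumerate}
\item for all semistable elliptic curves $E_1,\dots,E_n$ over $\Q$ satisfying \textup{(I)};
\item for $100\%$ of $n$-tuples of elliptic curves over $\Q$, ordered by height.
\end{enumerate}
\end{theorem}

If $E_i$ is given by $y^2=f_i(x)$, this Kummer variety is birational to the $n$-fold
\[ z_i^2=f_1(x_1)f_i(x_i),\qquad i=2,\dots,n. \]
After a field extension we can also allow repeated factors. Up to isogeny, we can then drop condition (I).

\begin{theorem}[Theorem \ref{potential}]\label{thmC}
Let $A=E_1^{m_1}\times\dots\times E_r^{m_r}$ have dimension at least $2$, where the $E_i$ are arbitrary elliptic curves over $\Q$. There are a number field $k$ and an abelian variety $B/k$, geometrically isogenous to $A$, such that $Y_B$ has the Hilbert property over $k$. If $E_1,\dots,E_r$ satisfy \textup{(I)}, one can take $B=A_k$ with $k$ multiquadratic.
\end{theorem}

For simple abelian varieties, the parity conjecture provides the twists.

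\begin{theorem}[Theorem \ref{simple}]\label{thmD}
Let $A/k$ be a simple abelian variety of dimension at least $2$ having a quadratic twist of root number $-1$. Assume the parity conjecture for the quadratic twists of $A$. Then the first conclusion of Theorem \ref{thmA} holds. If $A$ satisfies \textup{(I)}, then $Y_A$ has the Hilbert property over $k(A[2])$.
\end{theorem}

These results do not settle the conjecture for every Kummer variety. In particular, we cannot remove the isogeny when (I) fails; see Remark \ref{limits}.

\subsection*{Outline of the paper}
Section 2 collects facts on ramified covers, twists and isogenies. In Section 3 we classify the covers of a Kummer variety and prove Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Section 4, and Theorem \ref{thmD} in Section 5.

\subsection*{Notation}
\begin{itemize}
\item $k$ is a number field with absolute Galois group $\Gamma_k$, and $(\cdot,\cdot)_v$ is the quadratic Hilbert symbol at a place $v$;
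\item varieties are geometrically integral, and morphisms and isogenies are defined over $k$ unless stated otherwise;
\item a \emph{cover} is a finite surjective morphism of normal varieties, and it is \emph{ramified} if it is not \'etale;
\item for an abelian variety $B$, we write $B[n]$ for the $n$-torsion and $T_\ell B$ for the Tate module;
\item a superscript $d$ denotes the quadratic twist by $d\in k^\times/k^{\times2}$ of a variety with an involution, or of an equivariant morphism.
\end{itemize}

\section{Preliminaries}

The Hilbert property is a birational invariant, and it is preserved by finite extensions of the ground field \cite[\S3.1--3.2]{SerreTGT}. Ramified covers of abelian varieties are controlled by the following theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier.

\begin{theorem}[{\cite[Thm~1.3]{CDJLZ}}]\label{cdjlz}
Let $B/k$ be an abelian variety, let $\Omega\subset B(k)$ be a Zariski dense subgroup and let $\pi_j:W_j\to B$ be finitely many ramified covers. Then some coset of a finite index subgroup of $\Omega$ is disjoint from all the sets $\pi_j(W_j(k))$.
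\end{theorem}

Such a coset is again Zariski dense, because $B$ is connected.

\subsection{Kummer varieties and their twists}

By a \emph{$2$-covering} of an abelian variety $B$ we mean a $B$-torsor $T$ with an involution $\iota$ such that $\iota(t+b)=\iota(t)-b$. The fixed locus $F$ of $\iota$ is a $B[2]$-torsor, since $t+b$ is fixed if and only if $2b=\iota(t)-t$. We have $T\cong(F\times B)/B[2]$, so the pair $(T,\iota)$ is determined up to isomorphism by $B$ and the class
\[ f_T=[F]\in\h^1(k,B[2]). \]
If $f_T=0$, then $(T,\iota)\cong(B,-1)$.

Assume that $\dim B\geq2$ and put $K_T=T/\iota$, a normal projective variety. The \emph{Kummer variety} $Y_T$ is the quotient by $\iota$ of the blow-up of $T$ at $F$; see \cite{HS}. Since $Y_T$ is birational to $K_T$, we will work with $K_T$.

The twist $T^d$ is a $2$-covering of $B^d$ with the same fixed locus $F$, under the identification $B^d[2]=B[2]$. Hence the class of $T^d$ in $\h^1(k,B^d)$ is the image of $f_T$. There is a double cover $q_d:T^d\to K_T$, which is \'etale over the complement $K_T^\circ$ of the image of $F$. A point $y\in K_T^\circ(k)$ lies in $q_d(T^d(k))$ for exactly one $d$, namely the class of the $\mu_2$-torsor $q_1^{-1}(y)$.

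We call $T$ \emph{exceptional} if $f_T$ restricts to zero over $k(B[2])$. The trivial $2$-covering is exceptional. By inflation--restriction, a given $B$ has only finitely many exceptional $2$-coverings. The others can be made insoluble by a ramified twist. The local computation behind this is standard; compare \cite[Lemma~2.11]{MR} and \cite{HS}.

\begin{lemma}\label{local}
Suppose that $T$ is not exceptional. Then there are infinitely many primes $v$ of $k$ such that $T^d(k_v)=\emptyset$ whenever $v(d)$ is odd.
\end{lemma}

\begin{proof}
Let $L=k(B[2])$. The restriction of $f_T$ to $L$ is a non-zero homomorphism $\Gamma_L\to B[2]$. Choose a finite Galois extension $L'/k$ containing $L$ and killing $f_T$, and choose $\sigma\in\Gal(L'/L)$ with $f_T(\sigma)\neq0$. By Chebotarev's theorem there are infinitely many odd primes $v$, of good reduction for $B$ and unramified in $L'$, having $\sigma$ as a Frobenius element. For such $v$, the group $\Gamma_{k_v}$ acts trivially on $B[2]$, and the localisation $f_v$ of $f_T$ is a non-zero unramified homomorphism.

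Suppose that $v(d)$ is odd and that $T^d(k_v)\neq\emptyset$. Then $f_v$ is the image of some $b\in B^d(k_v)$ under the Kummer map. As $v$ is odd, $B^d(k_v)$ is the product of a finite $2$-group and a $2$-divisible group, so we may assume that $b$ has $2$-power order. Since $f_v$ is unramified, $b=2b'$ for a point $b'\in B^d[2^\infty]$ fixed by inertia. Inertia acts trivially on $B[2^\infty]$ and $k_v(\sqrt d)/k_v$ is ramified, so some element of inertia acts on $B^d[2^\infty]$ as $-1$. Therefore $b=2b'=0$ and $f_v=0$, a contradiction.
\end{proof}

\subsection{Isogenies}

By Faltings' theorem \cite{Faltings}, the abelian varieties isogenous over $k$ to a given one fall into finitely many $k$-isomorphism classes. Under (I) there is a single class.

\begin{lemma}\label{oneclass}
Let $A=A_1^{m_1}\times\dots\times A_r^{m_r}$, where $A_1,\dots,A_r$ satisfy \textup{(I)}.
\begin{enumerate}
\item Every abelian variety isogenous to $A$ is isomorphic to $A$.
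\item If the $A_i$ are elliptic curves, every exceptional $2$-covering of $A$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (I) and the density theorem, $\F_\ell[\Gamma_k]$ surjects onto $\prod_i\End_{\F_\ell}(A_i[\ell])$. By Nakayama's lemma, $\Z_\ell[\Gamma_k]$ surjects onto $\prod_i\End_{\Z_\ell}(T_\ell A_i)$. Hence the $\Gamma_k$-stable sublattices of $T_\ell A=\bigoplus_iT_\ell A_i\otimes\Z_\ell^{m_i}$ are the modules $\bigoplus_iT_\ell A_i\otimes L_{i,\ell}$ with $L_{i,\ell}\subset\Z_\ell^{m_i}$.

Apply this to $\varphi(T_\ell B)$ for an isogeny $\varphi:B\to A$. Each $L_{i,\ell}$ has finite index, equal to $1$ for almost all $\ell$. So there are integer matrices $M_i$ with $M_i\Z_\ell^{m_i}=L_{i,\ell}$ for all $\ell$. The isogenies $\varphi$ and $M=(M_i):A\to A$ have the same images on all Tate modules. Thus there is a unique isomorphism of abelian varieties $u:B_{\bar k}\to A_{\bar k}$ with $Mu=\varphi$. By uniqueness, $u$ is defined over $k$.

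(2) The group $G=\Gal(k(A[2])/k)$ embeds in $S_3^r$, so its Sylow $3$-subgroup $H$ is normal. By (I), the image of $H$ in each factor has order $3$, so $A[2]^H=0$. Also $\h^1(H,A[2])=0$, as $H$ has odd order. Inflation--restriction gives $\h^1(G,A[2])=0$.
\end{proof}

\section{Thin sets on Kummer varieties}

The general plan, as in the earlier work on Kummer varieties \cite{GH}, is to find points outside a thin set on a well chosen quadratic twist. The difficulty lies in the covers that become \'etale over the twist. We know nothing about the position of the rational points on that twist, so we cannot avoid these covers by local conditions on the point. We avoid them instead by dividing the point as far as possible.

\subsection{Covers of Kummer varieties}

An \emph{isogeny of $2$-coverings} $\pi:T'\to T$ is a finite \'etale morphism commuting with the involutions. It induces an isogeny $\varphi:B'\to B$ of the same degree, with $\pi(t+b)=\pi(t)+\varphi(b)$, and it can be twisted to $\pi^d:T'^d\to T^d$.

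\begin{proposition}\label{covers}
Let $T$ be a $2$-covering of $B$ and let $p:W\to K_T$ be a cover. Then one of the following holds.
\begin{itemize}
\item[\textup{(a)}] The map $p$ factors through $q_e:T^e\to K_T$ for some $e\in k^\times/k^{\times2}$.
\item[\textup{(b)}] For every $d$, the normalisation of $W\times_{K_T}T^d$ is a ramified cover of $T^d$.
\item[\textup{(c)}] There is an isogeny of $2$-coverings $\pi:T'\to T$ with $\deg\pi=\deg p$ such that, for every $d$, the normalisation of $W\times_{K_T}T^d$ is $\pi^d:T'^d\to T^d$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $k(T)=k(K_T)(\sqrt h)$, so that $T^d$ is the normalisation of $K_T$ in $k(K_T)(\sqrt{dh})$.

Suppose first that $h=g^2$ with $g\in\bar k(W)$. Then $\sigma\mapsto\sigma(g)/g$ is a character of $\Gamma_k$ of order at most $2$, attached to some $e\in k^\times$. We have $\sqrt e\,g\in k(W)$, so $eh$ is a square in $k(W)$. Since $W$ is normal, (a) holds.

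Otherwise, let $W_d$ be the normalisation of $W$ in $k(W)(\sqrt{dh})$. It is geometrically integral, it is the normalisation of $W\times_{K_T}T^d$, and $W_d\to T^d$ is a cover of degree $\deg p$. Let $\iota'$ be the involution of $W_1$ over $W$. The map $\pi:W_1\to T$ satisfies $\pi\iota'=\iota\pi$, and $W_d\to T^d$ is its twist by $d$. If $\pi$ is ramified, (b) holds.

Assume that $\pi$ is \'etale. By the Serre--Lang theorem \cite[\S18]{Mumford}, $W_1$ is geometrically an abelian variety. It is therefore a torsor under its Albanese variety $B'$, and $\pi$ induces an isogeny $\varphi:B'\to B$. The involution $\iota'$ induces an automorphism $u$ of $B'$ with $\varphi u=-\varphi$. Since $\ker\varphi$ is finite and $B'$ is connected, $u=-1$. Thus $T'=W_1$ is a $2$-covering of $B'$, and (c) holds.
\end{proof}

\subsection{Primitive points}

Let $T$ be a $2$-covering of $B$. We call $Q\in T^d(k)$ \emph{primitive} if
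\begin{itemize}
\item the point $Q-\iota(Q)\in B^d(k)$ is non-degenerate, and
\item $Q\notin\pi^d(T'^d(k))$ for every isogeny of $2$-coverings $\pi:T'\to T$ with $T'$ exceptional and $\deg\pi\geq2$.
\end{itemize}
To produce such points we need a bound on how far a non-degenerate point can be divided.

\begin{lemma}\label{bound}
Let $A/k$ be an abelian variety and let $P\in A(k)$ be non-degenerate. The isogenies $\varphi:B\to A$ with $P\in\varphi(B(k))$ have bounded degree.
\end{lemma}

\begin{proof}
By Faltings' theorem we may fix $B$, together with an isogeny $\psi:B\to A$. Let $\Lambda$ be the image of $\End_k(A)P$ in the lattice $A(k)/A(k)_{\mathrm{tors}}$, and let $e$ be the index of $\Lambda$ in its saturation.

Suppose that $P=\varphi(R)$ with $R\in B(k)$. Then $R$ is non-degenerate, because $\varphi$ is an isogeny. A non-zero multiple of $\psi$ factors through $\varphi$, so the class of $\psi(R)$ lies in the saturation of $\Lambda$. Hence there is $\beta\in\End_k(A)$ such that $(e\psi-\beta\varphi)(R)$ is torsion. As $R$ is non-degenerate, $e\psi=\beta\varphi$. Therefore $\deg\varphi\leq e^{2\dim A}\deg\psi$.
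\end{proof}

\begin{proposition}\label{primitive}
Suppose that $\D(A/k)$ is large. Then there is an exceptional $2$-covering $T$ of an abelian variety isogenous to $A$ such that the set
\[ \D_T=\{d : T^d(k) \text{ contains a primitive point}\} \]
is large.
\end{proposition}

\begin{proof}
Let $d\in\D(A/k)$ and let $P\in A^d(k)$ be non-degenerate. Consider the triples $(T,\pi,Q)$, where $T$ is an exceptional $2$-covering of some $B$, the map $\pi:T\to A$ is an isogeny to the trivial $2$-covering, and $Q\in T^d(k)$ satisfies $\pi^d(Q)=P$. One such triple is $(A,\mathrm{id},P)$. For any of them, the induced isogeny $\varphi^d:B^d\to A^d$ satisfies
\[ \varphi^d(Q-\iota(Q))=2P. \]
So $Q-\iota(Q)$ is non-degenerate. Moreover, $\deg\pi$ is bounded, by Lemma \ref{bound} applied to $2P\in A^d(k)$. In a triple of maximal degree, the point $Q$ is primitive. Hence $d\in\D_T$.

Up to isomorphism there are only finitely many exceptional $2$-coverings $T_1,\dots,T_s$ of abelian varieties isogenous to $A$. We have shown that $\D(A/k)\subset\bigcup_i\D_{T_i}$. Let $\Sigma$ be a finite set witnessing that $\D(A/k)$ is large. If no $\D_{T_i}$ is large, then for each $i$ there is a finite set $V_i$, disjoint from $\Sigma$, such that no element of $\D_{T_i}$ has odd valuation at every prime of $V_i$. But some $d\in\D(A/k)$ has odd valuation at every prime of $\bigcup_iV_i$, a contradiction.
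\end{proof}

\subsection{The Hilbert property}

\begin{theorem}\label{criterion}
Let $A/k$ be an abelian variety of dimension at least $2$ such that $\D(A/k)$ is large. Then there is an exceptional $2$-covering $T$ of an abelian variety $B$ isogenous to $A$ such that $Y_T$ has the Hilbert property over $k$. In particular, $Y_B$ has the Hilbert property over $k(B[2])$.
\end{theorem}

\begin{proof}
Take $T$ as in Proposition \ref{primitive}, and let $\Sigma$ witness that $\D_T$ is large. Let $Z\subset K_T$ be a proper closed subset and let $p_j:W_j\to K_T$ be finitely many covers of degree at least $2$. We must find a point of $K_T(k)$ outside $Z$ and outside all the sets $p_j(W_j(k))$.

We first choose the twist, sorting the covers by Proposition \ref{covers}.
\begin{itemize}
\item If $p_j$ is of type (a) and factors through $T^{e_j}$, choose a prime $v_j\notin\Sigma$ with $v_j(e_j)$ even.
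\item If $p_j$ is of type (c), given by $\pi_j:T_j\to T$ with $T_j$ not exceptional, choose $v_j\notin\Sigma$ as in Lemma \ref{local} for $T_j$.
\end{itemize}
Fix $d\in\D_T$ with odd valuation at all these primes, and a primitive point $Q\in T^d(k)$.

Next we choose the point. Put $N=\prod_j\deg p_j$ and $\Omega=N\cdot B^d(k)$. This subgroup is Zariski dense, since it contains $N(Q-\iota(Q))$. Identify $B^d$ with $T^d$ by $b\mapsto Q+b$, and apply Theorem \ref{cdjlz} to the ramified covers of $T^d$ arising from the $p_j$ of type (b). We obtain a Zariski dense subset of $Q+\Omega$ whose points lift to $k$-points on none of these covers. Choose $t$ in this subset such that $y=q_d(t)$ lies in $K_T^\circ\setminus Z$.

Suppose that $y=p_j(w)$ with $w\in W_j(k)$. If $p_j$ is of type (a), then $y$ lifts to both $T^d(k)$ and $T^{e_j}(k)$. This forces $d=e_j$, which is excluded by the valuations at $v_j$.

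In the other cases, $(w,t)$ is a $k$-point of $W_j\times_{K_T}T^d$. This scheme is \'etale over $W_j$ near $(w,t)$, hence normal there, so $t$ lifts to a $k$-point of its normalisation. For type (b), this contradicts the choice of $t$. For type (c), we get $t=\pi_j^d(t')$ with $t'\in T_j^d(k)$. By the choice of $d$ and Lemma \ref{local}, the $2$-covering $T_j$ must be exceptional. Let $\varphi_j:B_j\to B$ be the isogeny induced by $\pi_j$. Its degree divides $N$, so $\Omega\subset\varphi_j^d(B_j^d(k))$. Write $t-Q=\varphi_j^d(b)$ with $b\in B_j^d(k)$. Then $Q=\pi_j^d(t'-b)$, which contradicts the primitivity of $Q$.

Thus $K_T(k)$ is not thin. The last assertion follows because $Y_T\cong Y_B$ over $k(B[2])$.
\end{proof}

\begin{corollary}\label{isolated}
In Theorem \ref{criterion}, suppose that $A=\prod_iA_i^{m_i}$, where $A_1,\dots,A_r$ satisfy \textup{(I)}. Then $Y_A$ has the Hilbert property over $k(A[2])$. If the $A_i$ are elliptic curves, it has the Hilbert property over $k$.
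\end{corollary}

\begin{proof}
By Lemma \ref{oneclass} we have $B\cong A$, and in the second case $T$ is trivial.
\end{proof}

\section{Products of elliptic curves}

It remains to produce large sets of twists. We need all the factors to have positive rank on the same twist, so we use density one statements, which can be intersected.

\begin{theorem}\label{inputs}
Let $E/\Q$ be an elliptic curve.
\begin{enumerate}
\item \textup{(Smith \cite{Smith})} For all non-zero integers $d$ outside a set of density $0$, the $2^\infty$-Selmer group of $E^d$ has corank $0$ or $1$.
\item \textup{(OpenAI \cite{OpenAI})} If the $q^\infty$-Selmer group of $E$ has corank $0$ or $1$ for some prime $q$, then the Mordell--Weil rank and the analytic rank of $E$ both equal this corank.
\end{enumerate}
\end{theorem}

Write $w(E)$ for the root number. Applying (2) to the twists in (1) gives the only consequence that we need.

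\begin{corollary}\label{rankone}
For all non-zero integers $d$ outside a set of density $0$, if $w(E^d)=-1$ then $\rk E^d(\Q)=1$.
\end{corollary}

We recall some standard facts on root numbers; see \cite{Rohrlich}. For an abelian variety $A/k$ of dimension $g$, we have $w(A^d)=\prod_vw_v(A^d)$, and $w_v(A^d)$ depends only on the class of $d$ in $k_v^\times/k_v^{\times2}$. If $A$ has good reduction at a prime $v$, then $w_v(A^d)=(-1,d)_v^g$. Let $S$ be a finite set of places containing the archimedean places and the primes of bad reduction of $A$. Hilbert reciprocity gives
\begin{equation}\label{sign}
w(A^d)=\prod_{v\in S}\varepsilon_v(A,d),\qquad \varepsilon_v(A,d)=w_v(A^d)(-1,d)_v^g.
\end{equation}
For an elliptic curve $E/\Q$, we have:
\begin{itemize}
\item $\varepsilon_\infty(E,d)=-\sgn(d)$;
\item $\varepsilon_p(E,d)=1$ if $E$ has good reduction at $p$;
\item if $E$ has multiplicative reduction at $p$, then $\varepsilon_p(E,d)=-1$ when $E^d$ has split multiplicative reduction at $p$, and $\varepsilon_p(E,d)=1$ otherwise.
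\end{itemize}

\begin{lemma}\label{nondeg}
Let $E_1,\dots,E_n$ be elliptic curves over $\Q$, pairwise non-isogenous over $\Q$, and let $P_i\in E_i(\Q)$ have infinite order. Then $(P_1,\dots,P_n)$ is non-degenerate.
\end{lemma}

\begin{proof}
The identity component of the Zariski closure of the group generated by this point is an abelian subvariety defined over $\Q$. It surjects onto each $E_i$, so it has every $E_i$ as an isogeny factor. Hence it has dimension $n$.
\end{proof}

\begin{theorem}\label{overQ}
Let $n\geq 2$ and let $E_1,\dots,E_n$ be pairwise non-isogenous elliptic curves over $\Q$. Suppose that there is $d_0\in\Q^\times$ with $w(E_i^{d_0})=-1$ for all $i$. Then $\D(A/\Q)$ is large for $A=E_1\times\dots\times E_n$, so Theorem \ref{criterion} applies. If the $E_i$ satisfy \textup{(I)}, then $Y_A$ has the Hilbert property over $\Q$.
\end{theorem}

\begin{proof}
Let $S$ consist of $\infty$ and the primes of bad reduction of the $E_i$. Let $V$ be a finite set of primes outside $S$. Consider the integers $d$ such that $d/d_0$ is a square in $\Q_v$ for all $v\in S$ and $v(d)=1$ for all $v\in V$. They form a set of positive density. By \eqref{sign}, they satisfy $w(E_i^d)=-1$ for all $i$. By Corollary \ref{rankone}, one of them satisfies $\rk E_i^d(\Q)=1$ for all $i$. The curves $E_i^d$ are pairwise non-isogenous, so $d\in\D(A/\Q)$ by Lemma \ref{nondeg}. The last assertion follows from Corollary \ref{isolated}.
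\end{proof}

Curves satisfying (I) are automatically pairwise non-isogenous. The sign condition is also mild.

\begin{corollary}\label{semistable}
If $E_1,\dots,E_n$ are semistable, then $d_0$ as in Theorem \ref{overQ} exists. Hence, if $n\geq2$ and they satisfy \textup{(I)}, the Kummer variety of their product has the Hilbert property over $\Q$.
\end{corollary}

\begin{proof}
Let $d_0$ be the product of the primes at which some $E_i$ has bad reduction. Every $E_i^{d_0}$ has additive reduction at these primes. So \eqref{sign} gives $w(E_i^{d_0})=-\sgn(d_0)=-1$.
\end{proof}

\begin{remark}
For an explicit example, take the curves with Cremona labels 37a, 43a, 53a, 61a, 79a, 83a, 89a and 101a. Each is alone in its isogeny class and has discriminant $\pm p$, where $p$ is its conductor. Thus $E[\ell]$ is irreducible. It is absolutely irreducible, by complex conjugation for odd $\ell$ and by inertia at $p$ for $\ell=2$. For $\ell\neq p$ it is ramified at $p$, while the $\ell$-torsion of the other curves is not. So (I) holds, and we obtain a Kummer variety of dimension $8$ with the Hilbert property over $\Q$.
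\end{remark}

The height of the curve $y^2=x^3+ax+b$, where $a,b\in\Z$ and no prime $p$ has $p^4\mid a$ and $p^6\mid b$, is $\max(|a|^3,b^2)$. The height of a tuple is the largest height of its members.

\begin{corollary}\label{hundred}
Let $n\geq2$. For $100\%$ of $n$-tuples of elliptic curves over $\Q$, the Kummer variety of their product has the Hilbert property over $\Q$.
\end{corollary}

\begin{proof}
By Duke \cite{Duke}, for $100\%$ of elliptic curves the mod $\ell$ representation is surjective for every $\ell$. By Jones \cite{Jones}, for $100\%$ of pairs the image of $\Gamma_\Q$ has index $4$ in
\[ \{(g_1,g_2)\in\GL_2(\widehat\Z)^2:\det g_1=\det g_2\}. \]
An isomorphism $E_1[\ell]\cong E_2[\ell]$ would make this index at least $|\SL_2(\F_\ell)|\geq6$. Hence (I) holds for $100\%$ of tuples.

Call a prime $p\geq5$ \emph{private} to $E_i$ if $E_i$ has multiplicative reduction at $p$ and the other curves have good reduction there. This is a congruence condition modulo $p$ on the coefficients. Among all tuples of integer coefficients it has density
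\[ \delta_p=\frac{p-1}{p^2}\Bigl(1-\frac1p\Bigr)^{n-1}. \]
Since $\sum_p\delta_p$ diverges, the Chinese remainder theorem shows that the tuples for which some $E_i$ has no private prime have density $0$. The same holds among minimal equations, as these have positive density.

Suppose that $p_i$ is private to $E_i$ for each $i$, and let $S$ be as in the proof of Theorem \ref{overQ}. By weak approximation, choose $d_0$ which is a non-square unit at $p_i$ whenever $w(E_i)=1$, and a square at all other places of $S$. An unramified quadratic twist at $p_i$ exchanges split and non-split reduction. So it changes the sign of $\varepsilon_{p_i}(E_i,\cdot)$, and it leaves $\varepsilon_{p_i}(E_j,\cdot)=1$ for $j\neq i$. By \eqref{sign}, $w(E_i^{d_0})=-1$ for all $i$, and Theorem \ref{overQ} applies.
\end{proof}

Finally, we treat repeated factors. Over a multiquadratic field, a single twist collects the points of many twists over $\Q$.

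\begin{theorem}\label{potential}
Let $A=E_1^{m_1}\times\dots\times E_r^{m_r}$ have dimension at least $2$, where the $E_i$ are elliptic curves over $\Q$. There is an abelian variety $B$ over a number field, geometrically isogenous to $A$, such that $Y_B$ has the Hilbert property over that field. If $E_1,\dots,E_r$ satisfy \textup{(I)} over $\Q$, then $Y_A$ has the Hilbert property over a multiquadratic field.
\end{theorem}

\begin{proof}
For the first assertion we may assume that the $E_i$ are pairwise non-isogenous over $\bar\Q$. This also holds under (I), for the following reasons. A curve over $\Q$ with complex multiplication has reducible $\ell$-torsion when $\ell$ ramifies in the CM field, so the $E_i$ have no CM. If two of them were geometrically isogenous, one would then be isogenous over $\Q$ to a quadratic twist of the other. Their $2$-torsion modules would have the same semisimplification, contrary to (I).

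Let $S_0$ be a finite set of primes containing $2$, $3$ and the primes of bad reduction of the $E_i$. Under (I), enlarge $S_0$ so that for $\ell\notin S_0$ the image of $\Gamma_\Q$ on each $E_i[\ell]$ contains $\SL_2(\F_\ell)$, and its image on each $E_i[\ell]\times E_j[\ell]$ with $i\neq j$ contains $\SL_2(\F_\ell)^2$. This is possible by Serre's open image theorems for one and two curves \cite{Serre72}, together with the isogeny theorem \cite{Faltings}.

Put $m=\max_im_i$ and $M=8\prod_{p\in S_0}p$. Choose distinct primes $p_1,\dots,p_m\equiv1\pmod M$ and $p_1',\dots,p_m'\equiv-1\pmod M$. Let
\[ \mathcal E=\{p_1,\dots,p_m,-p_1',\dots,-p_m'\},\qquad k=\Q(\sqrt e:e\in\mathcal E). \]
Each $e\in\mathcal E$ is a square in $\Q_p$ for all $p\in S_0$. So \eqref{sign} gives $w(E_i^{de})=\sgn(e)\,w(E_i^d)$ for every $d$.

We claim that $\D(A/k)$ is large. Let $V$ be a finite set of primes of $k$ that are unramified over $\Q$. The integers $d$ with odd valuation at the primes of $V$ have positive density. Apply Corollary \ref{rankone} to the finitely many curves $E_i^e$. We find such a $d$ for which every $E_i^{de}$ of root number $-1$ has rank $1$. For each $i$, this gives distinct elements $e_{i1},\dots,e_{im_i}\in\mathcal E$ with $\rk E_i^{de_{ij}}(\Q)=1$.

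The curves $E_i^{de_{ij}}$ are pairwise non-isogenous over $\Q$. For different $i$, they are not even geometrically isogenous. For the same $i$ and $j\neq j'$, exactly one of the two curves has good reduction at the prime $|e_{ij}|$. By Lemma \ref{nondeg}, their product has a non-degenerate rational point. This product is isomorphic to $A^d$ over $k$, so $d\in\D(A/k)$, which proves the claim. The first assertion now follows from Theorem \ref{criterion}.

For the second, by Corollary \ref{isolated} it is enough to check that (I) persists over $k$. If $\ell\in S_0$, then $\Q(A[\ell])$ is unramified at the primes outside $S_0$, while $k$ is unramified at the primes in $S_0$. So $k\cap\Q(A[\ell])=\Q$, and $\Gamma_k$ has the same image as $\Gamma_\Q$ on $A[\ell]$. If $\ell\notin S_0$, then $\SL_2(\F_\ell)$ is perfect and $k/\Q$ is abelian. So the images of $\Gamma_k$ still contain $\SL_2(\F_\ell)$ and $\SL_2(\F_\ell)^2$ respectively, which gives (I) at $\ell$.
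\end{proof}

\section{On simple abelian varieties}

For a simple abelian variety, any point of infinite order is non-degenerate. The hypothesis of Theorem \ref{criterion} is then a consequence of the following well-known part of the Birch and Swinnerton-Dyer conjecture.

\begin{conj}[Parity conjecture]\label{parity}
For an abelian variety $A$ over a number field $k$, we have $(-1)^{\rk A(k)}=w(A)$.
\end{conj}

\begin{theorem}\label{simple}
Let $A/k$ be a simple abelian variety of dimension at least $2$ with $w(A^{d_0})=-1$ for some $d_0\in k^\times$. Assume Conjecture \ref{parity} for the quadratic twists of $A$. Then the conclusion of Theorem \ref{criterion} holds for $A$. If $A[\ell]$ is absolutely irreducible for every prime $\ell$, then $Y_A$ has the Hilbert property over $k(A[2])$.
\end{theorem}

\begin{proof}
Let $S$ be as in \eqref{sign}, and let $V$ be a finite set of primes outside $S$. By weak approximation, there is $d\in k^\times$ such that $d/d_0$ is a square at the places of $S$ and $v(d)=1$ for all $v\in V$. By \eqref{sign}, $w(A^d)=-1$, so $A^d(k)$ contains a point of infinite order. The twist $A^d$ is simple, since every abelian subvariety is stable under $-1$ and can be twisted. Hence this point is non-degenerate, and $\D(A/k)$ is large. We conclude by Theorem \ref{criterion} and Corollary \ref{isolated}.
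\end{proof}

\begin{remark}\label{limits}
Two hypotheses mark the limits of the argument. First, if $E'\to E$ is a rational isogeny, say of degree $5$, we cannot exclude that $E'^d(\Q)\to E^d(\Q)$ is surjective for all the twists that we use. The resulting points of $Y_A$ would then form a thin set. This is why Theorem \ref{criterion} holds only up to isogeny without (I). Secondly, if the $E_i$ have no common twist of root number $-1$, then for $d\in\D(A/\Q)$ some $E_i^d$ must have analytic rank at least $2$. Theorem \ref{inputs} gives no such twists, so in this case we obtain the Hilbert property only after a field extension.
\end{remark}

\begin{thebibliography}{CDJLZ22}

\bibitem[CDJLZ22]{CDJLZ}
P.~Corvaja, J.~L.~Demeio, A.~Javanpeykar, D.~Lombardo and U.~Zannier,
\emph{On the distribution of rational points on ramified covers of abelian varieties},
Compos. Math. 158 (2022), 2109--2155.

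\bibitem[CZ17]{CZ}
P.~Corvaja and U.~Zannier,
\emph{On the Hilbert property and the fundamental group of algebraic varieties},
Math. Z. 286 (2017), 579--602.

\bibitem[Dem21]{Demeio}
J.~L.~Demeio,
\emph{Elliptic fibrations and the Hilbert property},
Int. Math. Res. Not. IMRN (2021), no.~13, 10260--10277.

\bibitem[Duk97]{Duke}
W.~Duke,
\emph{Elliptic curves with no exceptional primes},
C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997), 813--818.

\bibitem[Fal83]{Faltings}
G.~Faltings,
\emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern},
Invent. Math. 73 (1983), 349--366.

\bibitem[GH22]{GH}
D.~Gvirtz-Chen and Z.~Huang,
\emph{Rational curves and the Hilbert property on Jacobian Kummer varieties},
preprint (2022).

\bibitem[GM23]{GM}
D.~Gvirtz-Chen and G.~Mezzedimi,
\emph{A Hilbert irreducibility theorem for Enriques surfaces},
Trans. Amer. Math. Soc. 376 (2023).

\bibitem[HS16]{HS}
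Y.~Harpaz and A.~N.~Skorobogatov,
\emph{Hasse principle for Kummer varieties},
Algebra Number Theory 10 (2016), 813--841.

\bibitem[Jon13]{Jones}
N.~Jones,
\emph{Pairs of elliptic curves with maximal Galois representations},
J. Number Theory 133 (2013), 3381--3393.

\bibitem[MR10]{MR}
B.~Mazur and K.~Rubin,
\emph{Ranks of twists of elliptic curves and Hilbert's tenth problem},
Invent. Math. 181 (2010), 541--575.

\bibitem[Mum70]{Mumford}
D.~Mumford,
\emph{Abelian varieties},
Oxford University Press, 1970.

\bibitem[Ope26]{OpenAI}
OpenAI,
\emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank},
preprint (October 2026), \url{https://github.com/openai/math}.

\bibitem[Roh94]{Rohrlich}
D.~E.~Rohrlich,
\emph{Elliptic curves and the Weil--Deligne group},
in: Elliptic curves and related topics, CRM Proc. Lecture Notes 4, Amer. Math. Soc., 1994, 125--157.

\bibitem[Ser72]{Serre72}
J.-P.~Serre,
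\emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques},
Invent. Math. 15 (1972), 259--331.

\bibitem[Ser08]{SerreTGT}
J.-P.~Serre,
\emph{Topics in Galois theory},
2nd ed., A K Peters, 2008.

\bibitem[Smi25]{Smith}
A.~Smith,
\emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture},
preprint (2025), arXiv:2503.17619.

\bibitem[Spa56]{Spanier}
E.~Spanier,
\emph{The homology of Kummer manifolds},
Proc. Amer. Math. Soc. 7 (1956), 155--160.

\end{thebibliography}

\end{document}
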